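# Optimal Projection-Free Convex Bilevel Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize a smooth convex function $f$ over the minimizers of a smooth convex function $g$ on a compact convex set $X$, using only linear minimization over $X$. Giang-Tran, Ho-Nguyen and Lee obtained the rates $O(t^{-p})$ for $g$ and $O(t^{-(1-p)})$ for $f$. Under the same assumptions we obtain $O(1/t)$ for both after $t$ oracle calls, with no logarithmic factor. This is optimal. In Euclidean space we keep the optimal $O(1/\epsilon)$ oracle calls while using only $O(\epsilon^{-1/2}\log^{\nu}(1/\epsilon))$ gradients, for any fixed $\nu>0$. We also reduce the bilevel problem to $O(\log\log(1/\epsilon))$ single-level problems of accuracy $\epsilon/3$.

## 1. Introduction

Let $X\subset\mathbb R^n$ be compact and convex, with diameter at most $D$ in some norm. Let $f$ and $g$ be convex and differentiable near $X$, with gradients that are $L_f$- and $L_g$-Lipschitz on $X$. The problem is
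$$\text{minimize } f(x)\quad\text{subject to}\quad x\in\arg\min_X g .$$
Fix a solution $x^*$ and write
$$f^*=f(x^*),\quad g^*=g(x^*),\quad C_f=L_fD^2,\quad C_g=L_gD^2,\quad F=f^*-\min_X f .$$
We take $C_f,C_g>0$.

The set $X$ is accessed through a starting point $x_0\in X$ and a *linear minimization oracle* (LMO), which minimizes a given linear function over $X$. An *evaluation* returns the value and gradient of $f$ or $g$ at a point of $X$.

A point $x\in X$ is an *$(\epsilon_f,\epsilon_g)$-solution* if $f(x)\le f^*+\epsilon_f$ and $g(x)\le g^*+\epsilon_g$. These are the assumptions and the accuracy criterion of the main theorem of [1].

### 1.1 Previous results

In this subsection $\epsilon_f=\epsilon_g=\epsilon$.

**With an LMO over $X$.** The method IR-CG [1] has inner rate $O(t^{-p})$ and outer rate $O(t^{-(1-p)})$ for any $p\in(0,1)$. The best choice gives $O(\epsilon^{-2})$ calls. If $g$ has quadratic growth, the rates in [1] improve to $(t^{-1},t^{-1/2})$. If $f$ and $X$ are also strongly convex, they improve to $(t^{-1},t^{-2/3})$. The sequel [2] treats stochastic and finite-sum problems, with simultaneous rates $\tilde O(t^{-1/4})$ and $\tilde O(t^{-1/2})$. These are the best published rates I know for this oracle.

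**With stronger oracles.** CG-BiO [3] takes $O(1/\epsilon)$ iterations, but each minimizes a linear function over $X$ intersected with a halfspace. ITALEX [4] needs an oracle for the sublevel sets of $f$.

The subproblem of CG-BiO has a one-dimensional dual, as used in [1, Appendix A]. Solving it approximately by bisection leads to $O(\epsilon^{-1}\log(1/\epsilon))$ ordinary LMO calls. I have not seen this bound stated, but I regard it as folklore and as the benchmark to beat.

**Gradient complexity.** With projections or proximal steps, the best general bounds I know are $\tilde O(\epsilon^{-1/2})$ [5, 6]. They carry a factor $\log(1/\epsilon)$ from a bisection on the outer value. The lower bound is $\Omega(\epsilon^{-1/2})$, already for one level [7].

**Functional constraints.** For convex problems with functional constraints, the conditional gradient methods of [8, 9] use $O(\epsilon^{-2})$ and $\tilde O(\epsilon^{-2})$ LMO calls.

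### 1.2 New results

**Theorem 1 (optimal rate at both levels).** For any parameters $c_f,c_g>0$, the algorithm of Section 4 generates $x_1,x_2,\ldots\in X$ such that, for every $T\ge1$,
$$f(x_T)-f^*\le\frac{4c_f+2C_f}{T+2},\qquad g(x_T)-g^*\le\frac{4c_g+6C_g}{T+2}.$$
Put $\rho=\max\{C_f/c_f,\,2C_g/c_g\}$. Computing $x_1,\dots,x_T$ takes $O(T)$ evaluations and at most
$$2T+1+(T-1)\log_2(1+\rho)+\log_2\bigl(1+T(\rho+F/c_f)\bigr)$$
LMO calls. In particular, $c_f=C_f$ and $c_g=2C_g$ give
$$f(x_T)-f^*\le\frac{6L_fD^2}{T+2},\qquad g(x_T)-g^*\le\frac{14L_gD^2}{T+2}$$
with at most $3T+\log_2(1+T+TF/C_f)$ LMO calls.

Since $c_f$ and $c_g$ are arbitrary, the rate $O(1/t)$ per LMO call requires no problem constant, target accuracy or horizon. It improves both rates of the main theorem of [1] for every $p$. With no extra assumptions, it also matches the accelerated inner rates of [1] and improves the accelerated outer rates.

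Define
$$Q=\max\{1,\ C_f/\epsilon_f,\ C_g/\epsilon_g\}.$$
Theorem 1 finds an $(\epsilon_f,\epsilon_g)$-solution with $O(Q)+\log_2(1+F/C_f)$ calls. The last term does not depend on the accuracy. The first term matches the lower bound in Section 4.

**Theorem 2 (few gradients as well).** Suppose the norm is Euclidean, and that $L_f,L_g,D$ and a bound $\bar F\ge F$ are known. Put $\Lambda=\log_2(4+Q+\bar F/\epsilon_f)$. For every integer $k\ge1$, an $(\epsilon_f,\epsilon_g)$-solution can be computed with
$$O\bigl(k(Q+\Lambda^3)\bigr)\ \text{LMO calls}\qquad\text{and}\qquad O\bigl(k\,\Lambda^{1/(2k)}\sqrt Q\bigr)\ \text{evaluations}.$$
The implied constants are absolute.

For fixed $k$ the LMO count has optimal order as $\epsilon\to0$. Already for $k=1$, the gradient count has a smaller logarithmic factor than the projection-based bounds of [5, 6]. The choice $k=\lceil\log_2\Lambda\rceil$ puts both counts within a factor $O(\log\log(1/\epsilon))$ of optimal. One may always take $\bar F=\|\nabla f(x_0)\|D+C_f/2$.

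**Theorem 3 (reduction to one level).** Let $\epsilon>0$ and $\delta=\epsilon/3$.

**(a)** Given $\bar F\ge F$, let $I=\lceil\log_2(2+\bar F/\delta)\rceil$. An $(\epsilon,\epsilon)$-solution can be found by minimizing at most $3+\lceil\log_2 I\rceil$ functions $g+\sigma f$ over $X$ to accuracy $\delta$, each with $\sigma\in[0,1]$. This part does not use smoothness.

**(b)** Suppose $g$ has quadratic growth, $f$ and $X$ are strongly convex, and the problem constants are known. Then $O(\epsilon^{-3/4})$ LMO calls suffice as $\epsilon\to0$. This is the rate $O(t^{-4/3})$ at both levels.

Theorem 1 follows from Theorem 5 below. That theorem also gives $O(m/\epsilon)$ LMO calls for problems with $m$ smooth convex constraints, without Slater's condition.

### 1.3 The idea

A conditional gradient step of size $\gamma$ needs the linearized problem solved only to accuracy $O(\gamma)$. The step changes the linearizations by the same order. By concavity, the set of multipliers not yet ruled out then grows by at most a constant factor per step. An unsuccessful LMO call shrinks that set by a constant factor. One bisection, continued through the whole run, therefore costs $O(1)$ calls per step on average.

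This amortization is the main new ingredient. Several other ingredients are borrowed:

- The linearized subproblem is that of [3].
- Reusing old oracle answers is as in lazy conditional gradients [10].
- Cutting planes on a few multipliers appear in the proximal setting in [11].
- Section 5 builds on conditional gradient sliding [12] and accelerated level methods [13].
- Bisection on a logarithmic scale is used for step-size tuning in [14].

## 2. Preliminaries

Let $h$ be convex with $L$-Lipschitz gradient on $X$. Put $C=LD^2$ and
$$\ell_h(x;w)=h(x)+\langle\nabla h(x),w-x\rangle .$$
For $x,v,w\in X$, $\gamma\in[0,1]$ and $x^+=x+\gamma(v-x)$,
$$h(w)-C/2\le \ell_h(x;w)\le h(w),\tag{1}$$
$$h(x^+)\le(1-\gamma)h(x)+\gamma\,\ell_h(x;v)+\gamma^2C/2,\tag{2}$$
$$\ell_h(x^+;w)\le\ell_h(x;w)+\gamma C.\tag{3}$$
The first two are standard. For (3), write
$$\ell_h(x^+;w)-\ell_h(x;w)=[\ell_h(x^+;x)-h(x)]+\langle\nabla h(x^+)-\nabla h(x),\,w-x\rangle .$$
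The bracket is nonpositive, and the last term is at most $\gamma LD^2$.

Throughout, $\gamma_t=2/(t+2)$. For $H\ge0$ and $T\ge1$,
$$e_{t+1}\le(1-\gamma_t)e_t+H\gamma_t^2\ \ (0\le t<T)\quad\Longrightarrow\quad e_T\le\frac{4H}{T+2}.\tag{4}$$
Indeed $e_1\le H$, and the induction step is $(t+1)/(t+2)^2\le1/(t+3)$.

Let $\Sigma=\{\lambda\in\mathbb R_+^{m+1}:\lambda_0+\dots+\lambda_m=1\}$ with $m\ge1$. Volume means $m$-dimensional volume, normalized so that $\operatorname{vol}\Sigma=1$.

**Lemma 4.** Let $U$ be concave and continuous on $\Sigma$, with $\max U\ge\gamma>0$. For every $s\ge0$,
$$\operatorname{vol}\{U\ge-s\}\le(1+s/\gamma)^m\operatorname{vol}\{U\ge0\}.$$

*Proof.* Choose $\mu$ with $U(\mu)\ge\gamma$. By concavity, the map $\lambda\mapsto(\gamma\lambda+s\mu)/(\gamma+s)$ sends $\{U\ge-s\}$ into $\{U\ge0\}$. It multiplies volume by $(1+s/\gamma)^{-m}$. ∎

We also use **Grünbaum's theorem** [15]: a closed halfspace containing the centroid of an $m$-dimensional convex body contains at least the fraction $(m/(m+1))^m$ of its volume. Put
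$$\theta_m=1-\Bigl(\frac m{m+1}\Bigr)^m,\qquad \kappa_m=\frac{m}{\log_2(1/\theta_m)} .$$
Then $\kappa_1=1$, and $\kappa_m\le2m$ because $\theta_m\le1-1/e$. Theorem 1 uses only $m=1$, where the statement is that a midpoint halves an interval.

## 3. Conditional gradients with a continued multiplier search

Let $h_0,\dots,h_m$ be convex with $L_i$-Lipschitz gradients on $X$, and put $C_i=L_iD^2\ge0$. We minimize $h_0$ over
$$S=\{u\in X: h_i(u)\le b_i,\ 1\le i\le m\}.$$
The numbers $b_i$ need not be known. At iteration $t$ the algorithm receives estimates $b_{i,t}$ with
$$b_i\le b_{i,t}\le b_i+\gamma_tC_i .\tag{5}$$
If $b_i$ is known, take $b_{i,t}=b_i$.

### 3.1 The algorithm

Fix parameters $c_0,\dots,c_m>0$. The algorithm keeps an iterate $x_t$, a lower bound $\beta$ on the optimal value, a point $\hat x$ certifying that bound, and a finite set $A\subset X$.

At iteration $t$, define the affine map $r:X\to\mathbb R^{m+1}$ by
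$$r_0(v)=\frac{\ell_{h_0}(x_t;v)-\beta}{c_0},\qquad r_i(v)=\frac{\ell_{h_i}(x_t;v)-b_{i,t}}{c_i}\quad(1\le i\le m).$$
It always uses the current value of $\beta$. For a nonempty finite set $B\subset X$, let
$$U_B(\lambda)=\min_{v\in B}\langle\lambda,r(v)\rangle,\qquad K(B)=\{\lambda\in\Sigma:U_B(\lambda)\ge0\}.$$

Call $B$ *good* if $\max_\Sigma U_B\le\gamma_t$. By the minimax theorem for matrix games, $B$ is good exactly when some $v\in\operatorname{conv}B$ has $r_i(v)\le\gamma_t$ for all $i$.

**Algorithm A.** Set $A=\{x_0\}$, $\hat x=x_0$ and $\beta=\min_{v\in X}\ell_{h_0}(x_0;v)$. This takes one LMO call. For $t=0,1,2,\dots$:

1. Set $B=A$.
2. While $B$ is not good:
   - (a) Replace $A$ by any nonempty subset of $B$ with $K(A)=K(B)$.
   - (b) Let $\lambda$ be the centroid of $K(A)$. Call the LMO to obtain $w\in\arg\min_{v\in X}\langle\lambda,r(v)\rangle$.
   - (c) If $\langle\lambda,r(w)\rangle>0$, increase $\beta$ so that this quantity becomes $0$, and set $\hat x=x_t$.
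   - (d) Set $B=A\cup\{w\}$.
3. Choose $v_t\in\operatorname{conv}B$ with $r_i(v_t)\le\gamma_t$ for all $i$. Set $x_{t+1}=x_t+\gamma_t(v_t-x_t)$.

After step (a),
$$\max U_A\ge\max U_B>\gamma_t .\tag{6}$$
So $K(A)$ is an $m$-dimensional convex body. Its centroid has $\lambda_0>0$, which makes step (c) well defined.

The last oracle answer of an iteration is used in step 3 but is not stored in $A$.

For $m=1$, the set $K(B)$ is an interval, and at most two points of $B$ determine it. We can therefore keep $|A|\le2$, and the algorithm needs $O(n)$ memory and $O(n)$ arithmetic per call or step. For $m=2$, the centroid is that of a polygon. For large $m$ centroids are expensive, and we count only oracle calls.

### 3.2 Analysis

**Theorem 5.** Let $T\ge1$.

**(i)** If Algorithm A completes $T$ iterations, then at that time
$$h_0(x_T)\le\beta+\frac{4c_0+2C_0}{T+2},\qquad h_i(x_T)\le b_i+\frac{4c_i+6C_i}{T+2}\quad(1\le i\le m),$$
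and
$$\beta\le\ell_{h_0}(\hat x;u)\le h_0(u)\qquad\text{for all }u\in S.\tag{7}$$

**(ii)** Suppose $S\neq\emptyset$. Put $b_0=\min_Sh_0$ and
$$\rho=\max\Bigl\{\frac{C_0}{c_0},\ \max_{i\ge1}\frac{2C_i}{c_i}\Bigr\},\qquad M=\rho+\max_{0\le i\le m}\frac{b_i-\min_Xh_i}{c_i}.$$
Then the algorithm completes $T$ iterations with at most
$$1+T+\kappa_m\bigl[(T-1)\log_2(1+\rho)+\log_2(1+MT)\bigr]$$
LMO calls.

*Proof of (i).* We first show that (7) holds at all times. It holds initially. After an increase in step (c), we have $\langle\lambda,r(u)\rangle\ge0$ for all $u\in X$. For $u\in S$ and $i\ge1$, (1) and (5) give $r_i(u)\le0$. Since $\lambda_0>0$, it follows that $r_0(u)\ge0$. This is (7) with $\hat x=x_t$.

Now let $\beta$ denote the value after $T$ iterations. The lower bound never decreases, so step 3 and (5) give, for $t<T$,
$$\ell_{h_0}(x_t;v_t)\le\beta+\gamma_tc_0,\qquad \ell_{h_i}(x_t;v_t)\le b_i+\gamma_t(c_i+C_i).$$
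Insert these into (2). Then apply (4) to $h_0(x_t)-\beta$ with $H=c_0+C_0/2$, and to $h_i(x_t)-b_i$ with $H=c_i+3C_i/2$.

*Proof of (ii).* We use two properties of $r$.

First, $r_i(v)\ge-M$ at all times, for all $i$ and all $v\in X$. This follows from (1), (5) and the bound $\beta\le b_0$ given by (7).

Second, in passing from iteration $t$ to iteration $t+1$, each $r_i(v)$ increases by at most $\rho\gamma_t$. This follows from (3) and $b_{i,t}-b_{i,t+1}\le\gamma_tC_i$. Within an iteration, $r_i(v)$ can only decrease.

Consider the first $N\ge1$ calls made in step (b), and suppose they all occur in iterations $0,\dots,T-1$. Let call $j$ occur in iteration $t_j$. Let $A_j$, $U_j$ and $K_j$ be $A$, $U_A$ and $K(A)$ just before that call. By (6), $\max U_j>\gamma_{t_j}$. We compare $K_{j+1}$ with $K_j$.

*Case 1: $t_{j+1}=t_j$.* Let $w$ be the answer to call $j$. Put $\phi(\lambda)=\langle\lambda,r(w)\rangle$, with $r$ taken after step (c). Since $r$ has not increased,
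$$K_{j+1}=K(A_j\cup\{w\})\subseteq K_j\cap\{\phi\ge0\}.$$
By step (c), $\phi\le0$ at the centroid of $K_j$. Also $\phi$ is positive somewhere on $\Sigma$, because $A_j\cup\{w\}$ is not good. So $\phi$ is nonconstant, and Grünbaum's theorem gives
$$\operatorname{vol}K_{j+1}\le\theta_m\operatorname{vol}K_j .$$

*Case 2: $t_{j+1}=t_j+d$ with $d\ge1$.* Iteration $t_{j+1}$ starts with $B=A_j$. Since call $j$, each $r_i(v)$ has increased by at most $d\rho\gamma_{t_j}$. Hence $K_{j+1}\subseteq\{U_j\ge-d\rho\gamma_{t_j}\}$. By Lemma 4,
$$\operatorname{vol}K_{j+1}\le(1+d\rho)^m\operatorname{vol}K_j\le(1+\rho)^{md}\operatorname{vol}K_j .$$

The values of $d$ in Case 2 sum to at most $T-1$. So Case 2 occurs at most $T-1$ times, and Case 1 occurs at least $N-T$ times. Therefore
$$\operatorname{vol}K_N\le\theta_m^{\,N-T}(1+\rho)^{m(T-1)}.$$

On the other hand, $U_N\ge-M$ on all of $\Sigma$, and $\max U_N>\gamma_{T-1}\ge1/T$. Lemma 4 gives
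$$\operatorname{vol}K_N\ge(1+MT)^{-m}.$$
Comparing the two bounds,
$$N\le T+\kappa_m\bigl[(T-1)\log_2(1+\rho)+\log_2(1+MT)\bigr].$$
In particular, every while loop terminates. Adding the initial call proves (ii). ∎

## 4. Proof of Theorem 1, and optimality

Run the ordinary conditional gradient method on $g$ alongside Algorithm A:
$$y_0=x_0,\qquad s_t\in\arg\min_{s\in X}\langle\nabla g(y_t),s\rangle,\qquad y_{t+1}=y_t+\gamma_t(s_t-y_t).$$
Since $\ell_g(y_t;s_t)\le g^*$, (2) and (4) give
$$0\le g(y_{t+1})-g^*\le\frac{2C_g}{t+3}\le\gamma_tC_g .$$

Use Algorithm A with
$$m=1,\quad h_0=f,\quad h_1=g,\quad c_0=c_f,\quad c_1=c_g,\quad b_{1,t}=g(y_{t+1}).$$
Then (5) holds with $b_1=g^*$. Thus $S=\arg\min_Xg$, $b_0=f^*$ and $M=\rho+F/c_f$.

Theorem 5(i) gives both error bounds, because $\beta\le f^*$. Theorem 5(ii) with $\kappa_1=1$, plus the $T$ calls of the auxiliary run, gives the call count. For $c_f=C_f$ and $c_g=2C_g$ we have $\rho=1$, which gives the last statement. ∎

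By compactness, every limit point of $(x_T)$ solves the bilevel problem. Hence $f(x_T)\to f^*$ as well.

**Optimality.** The classical example of [16, 17] shows that both rates are tight on one instance. Let $Y$ be the standard simplex in $\mathbb R^{2(N+1)}$, scaled by $D/2$. Then $X=Y\times Y$ has Euclidean diameter $D$. Put
$$f(x',x'')=\tfrac{L_f}2\|x'\|^2,\qquad g(x',x'')=\tfrac{L_g}2\|x''\|^2 .$$
Here $F=0$, $f^*=C_f/(16(N+1))$ and $g^*=C_g/(16(N+1))$.

Suppose the starting point and all oracle answers are vertices. A convex combination $x$ of the starting point and $N$ answers has at most $N+1$ nonzero entries in each block. By Cauchy–Schwarz, each block has squared norm at least $D^2/(4(N+1))$. Hence
$$f(x)-f^*\ge\frac{C_f}{16(N+1)},\qquad g(x)-g^*\ge\frac{C_g}{16(N+1)}.$$

The restriction to convex combinations can be removed. Pokutta [18] proves that every randomized method with $N$ LMO calls has a single-level instance on which, with constant probability, its output is infeasible or has error $\Omega(LD^2/N)$. Taking $f=0$ or $g=0$ transfers this bound to each level.

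## 5. Proof of Theorem 2

In this section the norm is Euclidean.

### 5.1 Approximate projection onto two cuts

The certificate (7) turns Algorithm A into a substitute for projection.

**Lemma 6.** Let $q\in X$, $\tau>0$ and $R\ge2$, and let $J\ge1$ be an integer. Let $\varphi_1,\varphi_2$ be given affine functions with $\varphi_i\ge-R\tau$ on $X$. Put $S=\{u\in X:\varphi_1(u)\le0,\ \varphi_2(u)\le0\}$.

With $O(J+\log R)$ LMO calls, one can either certify $S=\emptyset$, or find $z,q^+\in X$ with $\varphi_1(z),\varphi_2(z)\le\tau$ and
$$\|z-q\|^2\le\|u-q\|^2-\|u-q^+\|^2+12D^2/J\qquad\text{for all }u\in S.\tag{8}$$

*Proof.* Run $J$ iterations of Algorithm A with $m=2$ and
$$h_0=\|\cdot-q\|^2,\quad c_0=C_0=2D^2,$$
$$h_i=\varphi_i,\quad b_{i,t}=b_i=C_i=0,\quad c_i=\tau J/4\qquad(i=1,2).$$
If $S\ne\emptyset$, then $\rho=1$ and $M\le2+4R/J$. By Theorem 5(ii), the run then needs at most $1+J+4[J+\log_2(1+2J+4R)]$ calls. If it exceeds this number, stop and report $S=\emptyset$.

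Otherwise return $z=x_J$ and $q^+=\hat x$. The claims follow from Theorem 5(i) and the identity
$$\ell_{h_0}(\hat x;u)=\|u-q\|^2-\|u-\hat x\|^2 .\qquad ∎$$

### 5.2 Testing several levels in one accelerated run

Divide $f$ and $\bar F$ by $\epsilon_f$, and divide $g$ by $\epsilon_g$. Both gradients are now $L$-Lipschitz with $LD^2=Q$. We have $\Lambda=\log_2(4+Q+\bar F)\ge2$, and we want a $(1,1)$-solution.

Given numbers $b$ and $\tau$, we use two terms:

- A level $a$ is *infeasible* if no $u\in X$ has $f(u)\le a$ and $g(u)\le b$.
- A *witness* for $a$ is a point $x\in X$ with $f(x)\le a+2\tau$ and $g(x)\le b+2\tau$.

**Lemma 7 (sweep).** Let $1/16\le\tau\le Q$ and $b\le g^*+3Q$. Suppose we are given an increasing list of at most $P$ levels, each at most $\min_Xf+3\bar F+13Q$.

One can either certify that all of them are infeasible, or find a witness for one of them and certify that all earlier ones are infeasible. The cost is $O(\sqrt{PQ/\tau})$ evaluations and
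$$O\bigl(Q/\tau+\Lambda\sqrt{PQ/\tau}+P\Lambda\bigr)$$
LMO calls.

*Proof.* Put
$$T=\bigl\lceil2\sqrt{PQ/\tau}\bigr\rceil,\qquad J=\lceil12T/P\rceil,\qquad \eta=12D^2/J\le PD^2/T .$$
Start from any $x_0=q_0\in X$, with $a$ the first level. For $t=0,\dots,T-1$, let $y_t=(1-\gamma_t)x_t+\gamma_tq_t$. Apply Lemma 6 with
$$q=q_t,\qquad \varphi_1=\ell_f(y_t;\cdot)-a,\qquad\varphi_2=\ell_g(y_t;\cdot)-b,$$
and call its output $z_t,q^+$. By (1) we may take $R=16(3\bar F+14Q)$, so $\log R=O(\Lambda)$.

*Reject* the level $a$ if Lemma 6 reports emptiness, or if
$$\sum_s\bigl(\|z_s-q_s\|^2-\eta\bigr)>D^2 .\tag{9}$$
The sum runs over the steps accepted at level $a$ together with the present attempt.

After a rejection, move to the next level and retry step $t$ with the same $y_t$. Stop if no level remains. If there is no rejection, *accept* the step and set
$$x_{t+1}=(1-\gamma_t)x_t+\gamma_tz_t,\qquad q_{t+1}=q^+ .$$

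*Rejected levels are infeasible.* Suppose $u\in X$ has $f(u)\le a$ and $g(u)\le b$. By (1), $u$ satisfies both cuts in every attempt at level $a$, so emptiness is never reported. The inequalities (8) telescope, so the sum in (9) is at most $D^2$. Thus $a$ is not rejected.

*After $T$ accepted steps, $x_T$ is a witness for the final level $a$.* For each level, the sum in (9) over its accepted steps is at most $D^2$. Hence
$$\sum_{t<T}\|z_t-q_t\|^2\le PD^2+T\eta\le2PD^2 .$$
The levels increase, so $\ell_f(y_t;z_t)\le a+\tau$ for all $t$. Also $x_{t+1}-y_t=\gamma_t(z_t-q_t)$. Smoothness and convexity give
$$\begin{aligned}f(x_{t+1})&\le\ell_f(y_t;x_{t+1})+\tfrac L2\gamma_t^2\|z_t-q_t\|^2\\&\le(1-\gamma_t)f(x_t)+\gamma_t(a+\tau)+\tfrac L2\gamma_t^2\|z_t-q_t\|^2 .\end{aligned}$$
With $e_t=f(x_t)-a-\tau$, this implies
$$(t+1)(t+2)e_{t+1}\le t(t+1)e_t+2L\|z_t-q_t\|^2 .$$
Summing gives $e_T\le4PQ/T^2\le\tau$. The same argument applies to $g$ and $b$.

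*Cost.* Each function is evaluated at most $T\le3\sqrt{PQ/\tau}$ times. Lemma 6 is used at most $T+P$ times, at $O(T/P+\Lambda)$ calls each. The total is $O(T^2/P+T\Lambda+P\Lambda)$ calls, as claimed. ∎

### 5.3 Reducing the error geometrically

Conditional gradient sliding [12] minimizes an $L$-smooth convex function over $X$ to accuracy $\delta\le LD^2$ with $O(\sqrt{LD^2/\delta})$ evaluations and $O(LD^2/\delta)$ LMO calls. Use it to compute $\bar g\in[g^*,g^*+\frac12]$.

Call $x\in X$ *$\Delta$-accurate* if
$$f(x)\le f^*+\Delta\qquad\text{and}\qquad g(x)\le\bar g+\Delta .$$
A $\frac12$-accurate point is a $(1,1)$-solution. Theorem 1 with $T=1$ and $C_f=C_g=Q$ gives a $5Q$-accurate point with $O(\Lambda)$ calls.

We now describe a *stage*. It turns a $\Delta$-accurate point $x$, with $\frac12<\Delta\le5Q$, into a $\frac78\Delta$-accurate point.

**The levels.** Put $\tau=\Delta/8$ and $b=\bar g+\Delta/2$. Let $I$ be the least integer with $2^{I-1}\tau\ge\bar F+\Delta$. Then $I\le\Lambda+6\le4\Lambda$. Define
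$$a_i=f(x)-\Delta/2+2^{i-1}\tau\qquad(1\le i\le I).$$
The unknown number $d=f^*-f(x)+\Delta$ lies in $[0,\bar F+\Delta]$, and
$$a_i=f^*+\Delta/2+2^{i-1}\tau-d .\tag{10}$$
Since $2^{I-1}\tau\le2(\bar F+\Delta)$, the numbers $\tau$, $b$ and $a_i$ satisfy the hypotheses of Lemma 7.

The midpoint $u=(x+x^*)/2$ satisfies
$$g(u)\le b,\qquad f(u)\le f(x)-\Delta/2+d/2 .$$
This has two consequences. The level $a_I$ is feasible. And if $a_{i-1}$ is infeasible, then $2^{i-2}\tau<d/2$, so $a_i\le f^*+\Delta/2$ by (10). Equation (10) also gives $a_1\le f^*+\Delta/2+\tau$.

It therefore suffices to find a witness for some $a_i$ such that $i=1$ or $a_{i-1}$ is infeasible. Such a witness is $\frac78\Delta$-accurate, because $\Delta/2+3\tau=\frac78\Delta$.

**The search.** Put $P=\lceil(4\Lambda)^{1/k}\rceil\le8\Lambda^{1/k}$, so that $I\le P^k$. We maintain indices $i_-<i_+$ such that we hold a witness for $a_{i_+}$, and either $i_-=0$ or $a_{i_-}$ is infeasible.

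A sweep on the single level $a_I$ must return a witness. This lets us start with $(i_-,i_+)=(0,I)$.

In round $s=1,\dots,k$, sweep the levels whose indices have the form $i_-+jP^{k-s}<i_+$ with $j\ge1$. Skip the round if there are none. Move $i_-$ to the last rejected index, if any. Move $i_+$ to the index of the new witness, if any.

By induction, each list has fewer than $P$ levels, and $i_+-i_-\le P^{k-s}$ after round $s$. After round $k$ the indices are adjacent, which completes the stage.

**Total cost.** There are $O(\Lambda)$ stages, each with at most $k+1$ sweeps. The values of $\tau$ decrease geometrically and stay above $1/16$. Summing the bounds of Lemma 7 gives
$$O(k\sqrt{PQ})=O\bigl(k\Lambda^{1/(2k)}\sqrt Q\bigr)$$
evaluations. Since $P\le8\Lambda$, the number of LMO calls is
$$O\bigl(k(Q+\Lambda^{3/2}\sqrt Q+\Lambda^3)\bigr)=O\bigl(k(Q+\Lambda^3)\bigr).$$
This proves Theorem 2. ∎

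## 6. Proof of Theorem 3

**Part (a).** One solve with $\sigma=0$ gives $\bar g\in[g^*,g^*+\delta]$. For $\sigma>0$, let $x_\sigma\in X$ be the computed $\delta$-minimizer of $g+\sigma f$, and put $e_\sigma=g(x_\sigma)-g^*\ge0$. Comparison with $x^*$ gives
$$\sigma\bigl(f(x_\sigma)-f^*\bigr)\le\delta-e_\sigma .\tag{11}$$
Call $\sigma$ *low* if $g(x_\sigma)\le\bar g+2\delta$, and *high* otherwise.

If $1$ is low, then $x_1$ is a $(\delta,3\delta)$-solution by (11). So assume $1$ is high. By (11), $e_\sigma\le\delta+\sigma F$, so $2^{-I}$ is low.

Bisect on the exponent in $\{0,\dots,I\}$, always keeping one high and one low endpoint. This needs no monotonicity. After at most $\lceil\log_2I\rceil$ further solves, we have a low $\sigma$ such that $2\sigma$ is high.

Choose $\omega\in[0,1]$ with $(1-\omega)g(x_\sigma)+\omega g(x_{2\sigma})=\bar g+2\delta$, and set $x=(1-\omega)x_\sigma+\omega x_{2\sigma}$. By convexity, $g(x)\le g^*+3\delta$. By convexity, (11) and $e_\sigma\ge0$,
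$$\begin{aligned}2\sigma\bigl(f(x)-f^*\bigr)&\le2(1-\omega)(\delta-e_\sigma)+\omega(\delta-e_{2\sigma})\\&\le2\delta-\bigl[(1-\omega)e_\sigma+\omega e_{2\sigma}\bigr]=g^*-\bar g\le0 .\end{aligned}$$
So $x$ is a $(0,\epsilon)$-solution.

**Part (b).** Quadratic growth means that, for some $\xi>0$,
$$g(x)-g^*\ge\xi\operatorname{dist}(x,\arg\min_Xg)^2\qquad\text{on }X .$$
Let $G>0$ be a Lipschitz constant of $f$ on $X$. As in [1], comparison with the nearest minimizer of $g$ gives $f^*-f(x_\sigma)\le G\sqrt{e_\sigma/\xi}$. With (11),
$$e_\sigma\le\delta+\sigma G\sqrt{e_\sigma/\xi}.$$
If $e_\sigma>2\delta$, this forces $e_\sigma<4\sigma^2G^2/\xi$. Hence $e_\sigma\le2\delta$ whenever
$$\sigma\le s(\delta):=\min\bigl\{1,\ \sqrt{\xi\delta/2}\,/G\bigr\}.$$

One solve with accuracy $\delta/2$ and $\sigma=s(\delta/2)$ therefore supplies $\bar g$. Next try $\sigma=1,\frac12,\frac14,\dots$ until the first low value, which is at least $s(\delta)/2$. Finish as in part (a).

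For the solves we use the theorem of Garber and Hazan [19]. For an $L$-smooth, $\mu$-strongly convex function on an $\alpha$-strongly convex set, the conditional gradient method has error
$$O\Bigl(\bigl(LD^2+L^2/(\mu\alpha^2)\bigr)\big/t^2\Bigr)$$
after $t$ calls. For $g+\sigma f$ we have $L\le L_f+L_g$, and $\mu$ is proportional to $\sigma$. Each solve thus costs $O((\sigma\delta)^{-1/2})$ calls. The costs along the scan form a geometric series, and every $\sigma$ used is $\Omega(\sqrt\delta)$. The total is $O(\delta^{-3/4})$. ∎

## 7. What remains open

Theorem 1 determines the optimal order of LMO calls under the assumptions of the main theorem of [1]. For evaluations, a factor $\log\log(1/\epsilon)$ remains between Theorem 2 and the lower bound. I do not know whether it is necessary.

The exponent in Theorem 3(b) is not claimed to be optimal. The reduction accepts any single-level solver with feasible output, so faster methods for strongly convex sets (see [20]) may improve it.
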